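# Perpetual options with running maximum and drawdown: a short proof of the Gapeev–Rodosthenous theorem, in corrected form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gapeev and Rodosthenous described the perpetual American put and call when the dividend rate and volatility depend on the running maximum and maximum drawdown. We give a short direct proof that the value function is the unique solution of the free-boundary problem, and deduce their closed forms and boundary equations. The proof treats both options together and assumes nothing about the exercise region. Their theorem cannot be proved exactly as printed, because its rule for selecting the boundary is false in three of its four cases. We give counterexamples and prove a corrected theorem for the same class of models.

## 1. Setting, earlier work and results

### 1.1 Setting

Let $r,K>0$. Let $\delta,\sigma$ be positive and continuous on $[0,\infty]^2$ and $C^1$ on $[0,\infty)^2$. By compactness they lie between positive constants. The process $Z=(X,S,Y)$ starts from $z=(x,s,y)$ in $E=\{0<s-y\le x\le s\}$ and satisfies

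$$dX_t=(r-\delta(S_t,Y_t))X_t\,dt+\sigma(S_t,Y_t)X_t\,dB_t,$$
$$S_t=s\vee\max_{u\le t}X_u,\qquad Y_t=y\vee\max_{u\le t}(S_u-X_u).$$

Put $\ell(x)=\pm(x-K)$, with the upper sign for the call and the lower sign for the put. The value function is

$$V(z)=\sup_\tau \mathsf E_z\big[e^{-r\tau}\ell(X_\tau)^+\big],$$

with reward zero on $\{\tau=\infty\}$.

For $0<y<s$ we call $[s-y,s]$ a *cell*, and we often suppress $(s,y)$. Write

$$\mathcal A=\tfrac12\sigma^2x^2\partial_{xx}+(r-\delta)x\partial_x-r,\qquad f=\mathcal A\ell=\pm(rK-\delta x).$$

Define $\gamma_2<0<1<\gamma_1$ by $\mathcal Ax^k=\frac12\sigma^2(k-\gamma_1)(k-\gamma_2)x^k$. Then $k_1:=\inf\gamma_1>1$ and $k_2:=\sup\gamma_2<0$.

The solution of $\mathcal AH=0$ tangent to $\ell$ at $c$ is

$$H(x;c)=\sum_{i=1}^2P_i\,(x/c)^{\gamma_i},\qquad P_i=\pm\frac{(\gamma_j-1)c-\gamma_jK}{\gamma_j-\gamma_i},\qquad j=3-i.$$

The boundary equation is

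$$c'=\sum_{i=1}^2\frac{((\gamma_j-1)c-\gamma_jK)\,c}{(\gamma_1-1)(\gamma_2-1)c-\gamma_1\gamma_2K}\left(\frac1{\gamma_j-\gamma_i}+\frac{\zeta^{\gamma_i}\ln\zeta}{\zeta^{\gamma_i}-\zeta^{\gamma_j}}\right)\gamma_i'.\tag{1}$$

For the put, primes denote $\partial_s$ and $\zeta=s/c$. For the call, primes denote $\partial_y$ and $\zeta=(s-y)/c$. The large bracket extends smoothly to $\zeta=1$ and vanishes there.

For $k>1$ (call) or $k<0$ (put), let $c_k=kK/(k-1)$. Let $v_k$ be the classical constant-coefficient price: $v_k(x)=\ell(c_k)(x/c_k)^k$ if $\ell(x)<\ell(c_k)$, and $v_k(x)=\ell(x)$ otherwise. Finally, put $h(s)=c_{\gamma_1(s,s)}$.

### 1.2 Earlier work

The main result of Gapeev and Rodosthenous [GR] consists of Theorem 4.1 (call) and Theorem 4.2 (put, with strike called $L$). All references are to the arXiv version. In each theorem, part (i) concerns coefficients depending only on $s$, and part (ii) is the general case.

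The theorems express $V$ through $\ell$, $H$ and a linear first-order system, with boundaries solving (1). They select the boundaries as follows.

- The call is exercised when $X\ge b_*(S,Y)$, where $b_*(s,\cdot)$ solves (1) with $b_*(s,s-)=h(s)$.
- The put is exercised when $X\le a_*(S,Y)$. In part (i), $a_*=g_*$ is the maximal solution of (1) below $K\wedge rK/\delta$ with $g_*(\infty)=c_{\gamma_2(\infty)}$.
- In part (ii), $a_*(\cdot,y)$ solves (1) with $a_*(y+,y)=g_*(y)$. Here $g_*$ is computed from the diagonal coefficients $\delta(s,s),\sigma(s,s)$.

We treat as misprints the missing strike in the numerators of their (3.20) and (3.38), and the sign of the integral in their (3.17). Our counterexamples do not depend on these.

The proof in [GR] is written for Theorem 4.2(ii). It constructs a candidate region by region and assumes that its boundary is smooth. It then applies Peskir's change-of-variable formula with local time on surfaces [P2], and approximates the boundary as in the maximality principle [P1]. The sequel [GR2] uses the same method for other payoffs. I know of no other proof and no earlier correction. Rodosthenous and Zervos [RZ] showed that the maximality principle can fail in a different problem.

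### 1.3 Results

Call a continuous function $U\ge\ell$ on $E$ a **supersolution** if, for all $0<y<s$:

**(F1)** $U(\cdot,s,y)$ is $C^1$ on the cell, and off a finite set it is $C^2$ with $\mathcal AU\le0$.

**(F2)** $\dfrac{d}{ds}U(s,s,y)=U_x(s,s,y)$ and $\dfrac{d}{dy}U(s-y,s,y)=-U_x(s-y,s,y)$.

Call it a **solution** if also $\mathcal AU=0$ wherever $U>\ell$, and $U\le C(1+x)$ for some constant $C$.

Condition (F1) contains smooth fit. For smooth $U$, (F2) says that $U_s=0$ at $x=s$ and $U_y=0$ at $x=s-y$. It is normal reflection, written so that only the edge values need to be differentiable in $s$ or $y$.

**Theorem 1.** *The following hold for both options.*

**(a)** *$V$ is the unique solution and the least supersolution. The time $\tau_*=\inf\{t:V(Z_t)=\ell(X_t)\}$ is optimal.*

**(b)** *In each cell, the exercise set $J=\{x:V=\ell\}$ is empty or an interval $[b,a]$. In the latter case,*

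$$V=H(\cdot\,;b)\ \text{ on }[s-y,b],\qquad V=\ell\ \text{ on }[b,a],\qquad V=H(\cdot\,;a)\ \text{ on }[a,s].$$

*If $J=\emptyset$, then $V=C_1x^{\gamma_1}+C_2x^{\gamma_2}$, and (F2) is a linear first-order system for the two edge values.*

**(c)** *For the put, on any open $s$-interval where $J\ne\emptyset$ and $a<s$, the function $a(\cdot,y)$ is $C^1$, solves (1), and satisfies $a<K\wedge rK/\delta$. For the call, on any open $y$-interval where $J\neq\emptyset$ and $b>s-y$, the function $b(s,\cdot)$ is $C^1$, solves (1), and satisfies $b>K\vee rK/\delta$.*

By the chain rule, the system in (b) is (3.7)–(3.8) of [GR] wherever the $C_i$ are differentiable. That differentiability is assumed in [GR]; we neither need nor claim it. The matching conditions between regions in [GR] are instances of continuity.

The next theorem recovers the valid boundary conditions.

**Theorem 2.**

**(a) Call.** *Fix $s$ and suppose $J(s,y)\ne\emptyset$ for $y_0<y<s$. This holds with $y_0=0$ whenever $s\ge c_{k_1}$. Then $b(s,s-)=h(s)$, and near $y=s$ no other solution of (1) has this limit. If this solution extends to a solution $c>rK/\delta$ on $(y_0,s)$, then $b=c\vee(s-y)$ there.*

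**(b) Put, coefficients depending only on $s$.** *The exercise set is $\{x\le a(s)\}$, with $0<a(s)\le s$. The function $a$ solves (1) on the open set $\{a(s)<s\}\supset[K,\infty)$, and $a(\infty)=c_{\gamma_2(\infty)}$. Moreover:*

- *On $[K,\infty)$, $a$ is maximal among the solutions $0<c<K\wedge rK/\delta$ for which $H(s;c(s))$ is bounded below.*
- *If $\delta',\sigma'=O(s^{-2})$, then near infinity $a$ is the only solution with its limit. This condition holds if "$C^1$ at $\infty$" in [GR] is read in the variable $1/s$.*
- *If $0<c<rK/\delta$ solves (1) on $(s_0,\infty)$ and equals $a$ near infinity, then $a=c\wedge s$ on $(s_0,\infty)$.*

**(c) Call, coefficients depending only on $s$.** *Write $\beta=\gamma_1$. If $\{s:h(s)\le s\}$ is a half-line $[s_*,\infty)$, then*

$$V(x,s)=\begin{cases}v_{\beta(s)}(x),&s\ge s_*,\\[2pt](s_*-K)\,(x/s)^{\beta(s)}\exp\big(-\int_s^{s_*}\beta(q)\,dq/q\big),&s<s_*.\end{cases}\tag{2}$$

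*Otherwise there is an $s$ with $h(s)=s$ and $V(s,s)>s-K$.*

**(d) Cells with $J=\emptyset$.** *Along such cells, $C_2\to0$ as $y\uparrow s$ for the call, and $C_1\to0$ as $s\to\infty$ for the put.*

The printed claims therefore stand as follows.

| Claim in [GR] | Status |
|---|---|
| Closed forms, smooth fit, normal reflection, equation (1) | Proved for the true exercise set (Theorem 1) |
| Theorem 4.1(i) | True exactly when $\{h(s)\le s\}$ is a half-line (Theorem 2(c)) |
| Theorem 4.1(ii) | False in general (Example 1); its boundary is right for large $s$ (Theorem 2(a)) |
| Theorem 4.2(i) | True, in the precise form of Theorem 2(b) |
| Theorem 4.2(ii) | False (Example 2); the condition $a_*(y+,y)=g_*(y)$ must be dropped |
| One-sided exercise region | False in general (Example 3) |

In every case, Theorem 1(a) replaces the selection rule. It also contains the verification step of [GR], since it identifies any candidate that solves the free-boundary problem with $V$.

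**Method and credit.** We start from $V$ instead of a candidate. Concavity gives (F1), a first-order expansion gives (F2), and a maximum principle gives uniqueness. No local time, approximating boundaries or enumeration of regions is needed.

The concavity method, including its proof of smooth fit, comes from Dynkin and from Dayanik and Karatzas [DK]. Egami and Oryu [EO] apply it with the maximum frozen. Comparison arguments for running maxima are standard in viscosity theory [BDR]. Rejecting larger boundaries because their candidates become negative appears in [RZ].

## 2. Proof of Theorem 1

### Standard preliminaries

The equation for $\ln X$ has bounded coefficients that are locally Lipschitz in the path and the starting point. Hence $Z$ is a strong Markov process. By Gronwall's lemma, $X$ depends continuously on $z$, locally uniformly in time and in probability.

For $q>1$ close to $1$ and small $\kappa>0$, Itô's formula shows that $e^{\kappa t}(e^{-rt}X_t)^q$ is a supermartingale. Thus

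$$\mathsf P_z\Big(\sup_{t\ge T}e^{-rt}X_t>\lambda\Big)\le e^{-\kappa T}(x/\lambda)^q.$$

This controls large times and gives uniform integrability. So $\mathsf E\sup_te^{-rt}|X^{z'}_t-X^z_t|\to0$ as $z'\to z$, and $V$ is continuous.

Clearly $V\le K$ for the put and $V\le x$ for the call. After a time change, $\ln X$ is a Brownian motion with bounded drift, so it reaches every level with positive probability. Hence $V>0$, and $\{V=\ell^+\}=\{V=\ell\}\subset\{\ell>0\}$.

We use the basic theorem of optimal stopping, which is also the starting point of [GR]; see [PS, §2] or [KS, Appendix D]. It applies because the discounted reward is continuous, has an integrable supremum and tends to zero. It says that $\tau_*$ is optimal and that, for finite stopping times $\rho$,

$$\mathsf E_z[e^{-r\rho}V(Z_\rho)]\le V(z),\qquad\text{with equality if }\rho\le\tau_*.\tag{3}$$

### Step 1. Inside a cell

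Fix a cell. For a function $v$ on it, regard $\tilde v=x^{-\gamma_2}v$ as a function of $\xi=x^{\gamma_1-\gamma_2}$. Then $\tilde v''$ has the sign of $\mathcal Av$.

Until $X$ leaves a subinterval $(x_1,x_2)$ of the cell, $(S,Y)$ is constant and $X$ is a geometric Brownian motion. For this exit time, the left side of (3) is the solution of $\mathcal Av=0$ that agrees with $V$ at $x_1$ and $x_2$. So (3) says that $\tilde V$ is concave, and affine on every interval where $V>\ell$.

A concave function that touches a differentiable function from above at an interior point is differentiable there, with the same derivative. This gives smooth fit inside the cell.

On $J$ we have $f\le0$, since otherwise Itô's formula for $e^{-rt}\ell(X_t)$ shows that a short wait beats stopping. As $f$ is affine in $x$, the function $\tilde\ell$ is concave between any two points of $J$. Over a gap in $J$, $\tilde V$ would be a chord of $\tilde\ell$ lying strictly above it, which is impossible. So $J$ is empty or an interval.

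Thus $V$ satisfies (F1), with $\mathcal AV=0$ off $J$ and $\mathcal AV=f$ in the interior of $J$.

In particular, $|V_{xx}|\le C(1+|V_x|)$ off two points of each cell, locally uniformly in $(s,y)$. The mean value theorem bounds $V_x$ at one point of each cell. Gronwall's lemma then bounds $V_x$ and $V_{xx}$ locally uniformly. So $V_x$ is a locally uniform limit of difference quotients of the continuous function $V$. Hence $V_x$ is jointly continuous on $E\cap\{y>0\}$.

### Step 2. At the edges

Fix $y>0$ and write $u(s)=V(s,s,y)$. Start from $z=(s,s,y)$, and put

$$p=V_x(z),\qquad \phi(t)=u(s+t)-u(s)-pt.$$

Let $\rho$ be the exit time of $X$ from $(s-\varepsilon,s+\varepsilon)$, where $2\varepsilon<y$. Up to time $\rho$, $Y$ does not move.

Itô's formula for $(X-s)^2$ gives $\mathsf E\rho=O(\varepsilon^2)$, so $\mathsf E[X_\rho-s]=O(\varepsilon^2)$. The probability of each exit therefore tends to $\frac12$. Hence $T=S_\rho-s\in[0,\varepsilon]$ has $\mathsf ET\ge\varepsilon/3$ for small $\varepsilon$.

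By continuity of $V_x$, we have $V(Z_\rho)=u(S_\rho)-p(S_\rho-X_\rho)+o(\varepsilon)$ uniformly. Therefore

$$\mathsf E_z[e^{-r\rho}V(Z_\rho)]-V(z)=\mathsf E\phi(T)+o(\varepsilon).$$

We deduce that

$$\liminf_{t\downarrow0}\phi(t)/t\le0\le\limsup_{t\downarrow0}\phi(t)/t.\tag{4}$$

Indeed, if $\phi(t)\ge\eta t$ for some $\eta>0$ and all small $t$, then $\mathsf E\phi(T)\ge\eta\varepsilon/3$, contradicting (3). This proves the first inequality. If $V(z)>\ell(s)$, equality holds in (3) for small $\varepsilon$, and the second follows in the same way. If $V(z)=\ell(s)$, then $V\ge\ell$ gives $p\le\ell'$ and $\phi(t)\ge(\ell'-p)t\ge0$.

A continuous function whose upper right Dini derivative is everywhere nonnegative is nondecreasing. By (4), this applies to $u(s)-\int^sV_x(q,q,y)\,dq$ and to its negative. That function is therefore constant, which is the first half of (F2).

For the second half, fix $s$, write $w(y)=V(s-y,s,y)$, and start from $z=(s-y,s,y)$. The same argument applies with the interval centred at $s-y$, with $T=Y_\rho-y$, and with $\phi(t)=w(y+t)-w(y)+pt$. At an exercise point we now have $p\ge\ell'$ and $\phi(t)\ge(p-\ell')t\ge0$.

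So $V$ is a solution, and $u$ and $w$ are $C^1$.

### Step 3. Uniqueness

We show that $U\le W$ for every solution $U$ and supersolution $W$. For $\eta>0$, put

$$\Delta=U-W-\eta(x^{k_1}+x^{k_2}).$$

Then $\Delta$ satisfies (F2). Where $\Delta>0$ we have $U>\ell$, so $\mathcal A\Delta\ge0$ there, off a finite set in each cell.

Fix $z_0\in E$ with $y_0>0$. Choose $N$ so large that $\Delta\le0$ whenever $x\in\{1/N,N\}$, and that $z_0$ lies in the compact set

$$Q=\{z\in E:\ y\ge y_0,\ s-y\ge1/N,\ s\le N\}.$$

For $\theta>0$, let $z=(x,s,y)$ maximise $\Delta+\theta(s+y)$ on $Q$. Suppose $\Delta(z)>0$. Then $1/N<x<N$, and there are three cases.

- If $x=s$, then $\Delta_x(z)\ge0$. Increasing $s$ along the upper edge stays in $Q$ and raises the objective at rate $\Delta_x+\theta>0$.
- If $x=s-y$, then $\Delta_x(z)\le0$. Increasing $y$ along the lower edge stays in $Q$ and raises it at rate $-\Delta_x+\theta>0$.
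- If $x$ is interior, then $\Delta_x(z)=0$. Together with $\mathcal A\Delta\ge0$ and $r\Delta>0$, this makes $\Delta$ strictly convex near $x$.

Each case contradicts maximality. So $\Delta(z)\le0$, and $\Delta(z_0)\le2\theta N$. Let $\theta\to0$ and then $\eta\to0$. Points with $y_0=0$ follow by continuity. This proves (a).

### Step 4. The formulas

Smooth fit also holds at an exercise point on an edge. There $u(s)-\ell(s)$ or $w(y)-\ell(s-y)$ attains its minimum, so (F2) gives $V_x=\ell'$. Together with Step 1, this proves (b).

Let $\Lambda(\zeta)=(\zeta^{\gamma_1}-\zeta^{\gamma_2})/(\gamma_1-\gamma_2)$. It is increasing, with $\Lambda(1)=0$ and $\Lambda'(1)=1$. For $\zeta=x/c$,

$$H_c=\frac{2f(c)}{\sigma^2c}\,\Lambda(\zeta),\qquad H_{\gamma_i}=P_i\big(\zeta^{\gamma_i}\ln\zeta-\Lambda(\zeta)\big).\tag{5}$$

To check this, note that $H_c$ and $H_{\gamma_i}-P_i\zeta^{\gamma_i}\ln\zeta$ both solve $\mathcal Av=0$ and vanish at $x=c$. Differentiating $H_x(c;c)=\ell'$ shows that their slopes there are $-H_{xx}(c;c)=2f(c)/(\sigma^2c^2)$ and $-P_i/c$.

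Since $H(x;x)=\ell(x)$, it follows that

$$H(x;c)-\ell(x)=-\int_c^x\frac{2f(t)}{\sigma^2t}\,\Lambda(x/t)\,dt.\tag{6}$$

Consider the put, with $J\neq\emptyset$ and $a<s$. We know that $a<K$ and $f(a)\le0$. If $f(a)=0$, then (6) gives $V<\ell$ to the right of $a$. So $a<rK/\delta$.

By (5), $H_c(s;c)<0$ for $0<c<s\wedge rK/\delta$. Hence $a$ is the only root of $H(s;c)=u(s)$ in this range, and it is $C^1$ by the implicit function theorem. Differentiating and using $u'=H_x$ gives

$$H_c\,a'+H_{\gamma_1}\gamma_1'+H_{\gamma_2}\gamma_2'=0\qquad\text{at }x=s.$$

By (5) and the identity $2f(c)/\sigma^2=\pm\big((\gamma_1-1)(\gamma_2-1)c-\gamma_1\gamma_2K\big)$, this is exactly (1).

For the call, apply the same argument to $H(s-y;c)=w(y)$ on the range $c>(s-y)\vee rK/\delta$. This proves (c). ∎

## 3. Proof of Theorem 2

When the coefficients do not depend on $y$, neither does $V$. Letting $y\uparrow s$, we may then take the cell to be $(0,s]$.

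**A bound.** Suppose $\gamma_2\le k\le\gamma_1$ everywhere, with $k>1$ for the call or $k<0$ for the put. The function $\pi(x)=\ell(c_k)(x/c_k)^k$ is strictly convex, is tangent to $\ell$ at $c_k$, and has $\mathcal A\pi\le0$. Hence $f(c_k)<\mathcal A\pi(c_k)\le0$, and so $f<0$ wherever $v_k=\ell$. Thus $v_k$ is a supersolution, and

$$V\le v_k.\tag{7}$$

In particular, the call is exercised whenever $x\ge c_{k_1}$, and the put whenever $x\le c_{k_2}$. With Theorem 1, this gives the assertion about large $s$ in (a), and the shape of the exercise set and the equation for $a$ in (b).

**The limits in (a) and (b).** For the call, $b\in(K,s]$, and $H(s-y;b)=\sum P_i\zeta^{\gamma_i}$ stays bounded as $\zeta=(s-y)/b\to0$. This forces $P_2\to0$, that is, $b\to h(s)$.

For the put, $a\in[c_{k_2},K)$ for large $s$, and $H(s;a)$ stays bounded as $\zeta=s/a\to\infty$. This forces $P_1\to0$, that is, $a\to c_{\gamma_2(\infty)}$.

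**Uniqueness with these limits.** Near either limit, $f(c)$ stays away from zero. The right side of (1) is therefore Lipschitz in $c$ with constant

$$O\big((1+|\ln\zeta|)(|\gamma_1'|+|\gamma_2'|)\big).$$

This is integrable at $y=s$ for the call. For the put it is integrable at infinity if $\delta',\sigma'=O(s^{-2})$. Gronwall's lemma gives uniqueness.

**Continuation.** Take the put and a solution $c$ as in the last item of (b). The right side of (1) vanishes at $\zeta=1$, so $c(s)-s$ has derivative $-1$ at every zero. It therefore has at most one zero $\hat s$. Put $\hat s=s_0$ if there is none.

On $(\hat s,\infty)$, strict monotonicity of $H(s;\cdot)$ gives $\{a=c\}=\{u=H(s;c)\}$. This set is nonempty and closed, and it is open by local uniqueness for (1). So $a=c$ on $(\hat s,\infty)$.

If $\hat s>s_0$, continuity gives $u(\hat s)=\ell(\hat s)$. For $s_0<s<\hat s$ we have $s<c<rK/\delta$, so $f<0$ on the whole cell. By (F2) and (6),

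$$(u-\ell)'=H_x(s;a)-\ell'\ge0.$$

Thus $u-\ell$ is nonnegative, nondecreasing, and zero at $\hat s$. It vanishes, so $a=s$.

For the call, $c(y)-(s-y)$ has derivative $+1$ at every zero. The same argument applies with $b$ and $w(y)-\ell(s-y)$ in place of $a$ and $u-\ell$.

**Maximality in (b).** Suppose a solution $c<K\wedge rK/\delta$ exceeds $a$ somewhere on $[K,\infty)$. By local uniqueness it does so everywhere on that interval. By (5),

$$d(s):=H(s;a)-H(s;c)=\int_a^c\frac{-2f(t)}{\sigma^2t}\,\Lambda(s/t)\,dt>0.$$

Both functions solve (1), so $d'=H_x(s;a)-H_x(s;c)$. Since $\zeta\Lambda'(\zeta)\ge\gamma_1\Lambda(\zeta)$, we get $sd'\ge d$. Hence $d\to\infty$ and $H(s;c)\to-\infty$.

**Part (c).** Put

$$\psi(s)=\exp\int_K^s\frac{\beta(q)}q\,dq,\qquad\Psi(x,s)=(x/s)^{\beta(s)}\psi(s),\qquad R(s)=\frac{s-K}{\psi(s)}.$$

Then $\mathcal A\Psi=0$ and $\Psi_s(s,s)=0$, and $R'(s)$ has the sign of $h(s)-s$. By Itô's formula, $e^{-rt}\Psi(X_t,S_t)$ is a local martingale, bounded until $X$ reaches any given level $q\ge s$. So waiting for a level $q\ge s\vee K$ earns $R(q)\Psi(x,s)$.

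Suppose $\{h(s)\le s\}=[s_*,\infty)$. For $s<s_*$, the right side of (2) is

$$R(s_*)\Psi(x,s)\ge(s-K)(x/s)^{\beta(s)}\ge x-K.$$

The last inequality holds because $(x-K)x^{-\beta(s)}$ increases on $(0,h(s)]$. The two pieces of (2) agree at $s_*$, where both edge values have derivative $\beta(s_*)(s_*-K)/s_*=1$. Also $f<0$ for $x\ge h(s)$. So (2) is a solution, and it equals $V$ by Theorem 1.

Otherwise there are $s_1<s_2$ with $h(s_1)=s_1$ and $h(s)>s$ on $(s_1,s_2]$. Then $V(s_1,s_1)\ge R(s_2)\psi(s_1)>s_1-K$.

**Part (d).** For the call, $0\le C_1x^{\gamma_1-\gamma_2}+C_2\le x^{1-\gamma_2}$ on the cell. Evaluating at $x=s$ and at $x=s-y\to0$ shows that $C_1$ is bounded and $C_2\to0$.

For the put, $|V_x|\le K/y$ at some point of the cell. At that point $(\gamma_1-\gamma_2)C_1=x^{-\gamma_1}(xV_x-\gamma_2V)$, which tends to $0$ as $s\to\infty$. ∎

## 4. Counterexamples to the printed statement

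Throughout, $K=1$ and $\sigma^2=2$. In Examples 1 and 2 the true exercise region is one-sided, as [GR] assume in their (2.6). So the printed theorems fail even if that assumption is taken as a hypothesis.

### Example 1: Theorem 4.1, both parts

Take $r=1$ and $\delta=\beta-1/\beta$, so that $\gamma_1=\beta$. Let $\beta(s)$ be smooth and nonincreasing, equal to $2$ on $[0,9/4]$ and to $5/4$ on $[5/2,\infty)$.

For $2\le s\le9/4$, both parts of Theorem 4.1 give the boundary $h(s)=2$. They therefore assert that $V(2,s)=1$.

Let $U=R(5)\Psi$ for $s\le5$, and $U=v_{5/4}$ for $s\ge5/2$. These agree on the overlap, and $U$ is the reward for exercising as soon as $X\ge5$. For $s\le5/2$, the bound $\beta\le2$ gives

$$U(x,s)\ge4\cdot2^{-5/4}(2x/5)^2>0.26\,x^2>x-1.$$

So $V(2,s)>1.04$, contradicting the printed value. Moreover, $U$ is a solution, so $U=V$ and the true exercise region is $\{x\ge5\}$.

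### Example 2: Theorem 4.2(ii)

Take $r=2$ and $\delta=2-\chi(s,y)$. Here $0\le\chi\le1$ is smooth, is supported in the disc of radius $1/10$ about $(3,3)$, and has $\chi(3,3)>0$. Choose $\chi$ small in $C^1$. Then all the printed boundaries exist and stay near $1/2$, strictly below $K\wedge rK/\delta=1$.

*The true value.* Since $\mathcal Ax^{-1}=-\chi x^{-1}\le0$, (7) gives $V\le v_{-1}$. Here $v_{-1}(x)=1-x$ for $x\le1/2$, and $v_{-1}(x)=1/(4x)$ otherwise.

Along every path,

$$S_t-Y_t\ge(s-y)\wedge\min_{u\le t}X_u.$$

So if $s-y\ge1/4$, then $(S,Y)$ avoids the support of $\chi$ until $X\le1/2$. Stopping at that time earns $v_{-1}(x)$. Hence

$$V=v_{-1}\qquad\text{whenever }s-y\ge1/4.$$

In every other cell the lower edge is an exercise point, so the exercise region is one-sided.

*The printed value.* Let $\bar V$ be the put value for the diagonal dividend rate $2-\chi(s,s)$, and let $\bar\tau$ be its optimal time. Apply Itô's formula to $e^{-rt}/(4X_t)$ and use $(1-x)^+\le1/(4x)$. This gives

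$$\bar V(2,2)\le\frac18-\mathsf E\int_0^{\bar\tau}e^{-rt}\frac{\chi(S_t,S_t)}{4X_t}\,dt<\frac18.$$

The last inequality is strict because $X$ reaches $3$ before $1$ with positive probability.

By Theorem 2(b), $\bar V(2,2)=H(2;g_*(2))$. Also $H(2;\cdot)$ decreases on $(0,1)$, and $H(2;1/2)=1/8$. Hence $x_0:=g_*(2)\in(1/2,1)$.

The coefficients are constant on the line $y=2$, so the printed boundary is $a_*(s,2)=x_0$ for all $s>2$. Theorem 4.2(ii) thus asserts that $V(x_0,5/2,2)=1-x_0$. The true value is $1/(4x_0)>1-x_0$.

### Example 3: the exercise region need not be one-sided

In Example 1, take instead $\beta=2$ on $[0,5]$ and $\beta=k$ on $[6,\infty)$. Then $V(5,5)\ge(5/6)^2v_k(6)$, which tends to $25/6>4$ as $k\downarrow1$. For $k$ near $1$, the call is therefore not exercised at $x=s=5$.

If it were exercised nowhere on $\{s=5\}$, then $V(x,5)=Cx^2$, and $V(2,5)>1$ would force $C>1/4$. This contradicts $V(5,5)\le5$. So the exercise set at $s=5$ is a nonempty interval with waiting on both sides, and Theorem 1(b) must allow two endpoints.

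## References

[BDR] G. Barles, C. Daher and M. Romano, Optimal control on the $L^\infty$ norm of a diffusion process, *SIAM J. Control Optim.* 32 (1994), 612–634.

[DK] S. Dayanik and I. Karatzas, On the optimal stopping problem for one-dimensional diffusions, *Stochastic Process. Appl.* 107 (2003), 173–212.

[EO] M. Egami and T. Oryu, Explicit solutions for optimal stopping of linear diffusion and its maximum, arXiv:1609.03011.

[GR] P. V. Gapeev and N. Rodosthenous, Optimal stopping problems in diffusion-type models with running maxima and drawdowns, *J. Appl. Probab.* 51 (2014), 799–817; arXiv:1405.4438.

[GR2] P. V. Gapeev and N. Rodosthenous, Perpetual American options in diffusion-type models with running maxima and drawdowns, *Stochastic Process. Appl.* 126 (2016), 2038–2061.

[KS] I. Karatzas and S. E. Shreve, *Methods of Mathematical Finance*, Springer, 1998.

[P1] G. Peskir, Optimal stopping of the maximum process: the maximality principle, *Ann. Probab.* 26 (1998), 1614–1640.

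[P2] G. Peskir, A change-of-variable formula with local time on surfaces, *Séminaire de Probabilités XL*, Lecture Notes in Math. 1899, Springer, 2007, 69–96.

[PS] G. Peskir and A. N. Shiryaev, *Optimal Stopping and Free-Boundary Problems*, Birkhäuser, 2006.

[RZ] N. Rodosthenous and M. Zervos, On the applicability of the maximality principle in optimal stopping: an example involving a diffusion and its running maximum, arXiv:2505.18394.
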